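\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Cl}{C\!\ell}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dof}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Extended Poincar\'e algebras by a trace formula]
{Classification of extended Poincar\'e algebras and of bilinear
invariants of spinors by a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alekseevsky--Cort\'es classification of
the Lie superalgebras and $\mathbb Z_2$-graded Lie algebras which extend
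the Poincar\'e algebra of $V=\R^{p,q}$ by the spinor module $S$.
A bracket $S\times S\to V$ is determined by one of its components. The
possible components form the common fixed space of $n=p+q$ commuting
involutions, whose dimension is a trace. The resulting numbers of
independent superalgebra and Lie algebra structures are
\[
L^{\pm}=a\pm\sqrt a\,\sin\frac{\pi n}{4},\qquad a=2^{-n}(\dim S)^2 .
\]
The same computation gives the refinement by semi-spinors, the
admissible bilinear forms and the case of $N$-extended algebras for
every $N$. The mirror symmetry $L^+(-n,s)=L^-(n,s)$, $s=p-q$, expresses
that the sine is an odd function.
\end{abstract}

\maketitle

\section*{Introduction}

In a supersymmetric field theory on Minkowski space the supercharges
are spinors, and the anticommutator of two of them is a translation.
The same pattern makes sense for every pseudo-Euclidean space
$V=\R^{p,q}$, and for commutators as well as anticommutators. We write
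$n=p+q\ge1$ and $s=p-q$, and denote by $\mathfrak p(V)=\so(V)+V$ the
Poincar\'e algebra. The spinor module $S$ is an irreducible module of the
Clifford algebra $\Cl(V)$. Under $\so(V)$ it either stays irreducible or
splits into two semi-spinor modules $S^\pm$.

\begin{dof}
Let $W$ be a sum of $N$ irreducible spinor or semi-spinor modules. A Lie
superalgebra (case $\sigma=+1$) or $\mathbb Z_2$-graded Lie algebra
(case $\sigma=-1$) with even part $\mathfrak p(V)$ and odd part $W$ is a
{\bf $\sigma N$-extended Poincar\'e algebra} if $[V,W]=0$ and
$[W,W]\subset V$.
\end{dof}

For fixed $W$ and $\sigma$ these structures form a vector space, whose
dimension we call $L^\sigma(W)$. Put $L^\sigma=L^\sigma(S)$. If $S$ splits,
then $L^\sigma=L^{\sigma+}+L^{\sigma-}$. Here $L^{\sigma+}$ counts the
brackets with $[S^+,S^-]=0$, and $L^{\sigma-}$ those with
$[S^+,S^+]=[S^-,S^-]=0$.

Alekseevsky and Cort\'es \cite{AC} proved that all brackets on $S$ come
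from invariant bilinear forms through Clifford multiplication, and that
these forms have a basis of so-called admissible elements. Their main
theorem \cite[\S6]{AC} gives the values of $L^\sigma$ and
$L^{\sigma\iota}$, shows that they depend only on $n$ and $s$ modulo $8$,
and shows that $n\mapsto-n$ exchanges superalgebras with Lie algebras.
Our aim is a direct proof of all these statements, and of their complex
version. It has two steps.
\begin{itemize}
\item[1)] Taking the component of a bracket along a fixed unit vector
identifies brackets on $W$ with the scalar bilinear forms for which
$n-1$ given anticommuting operators are symmetric
(Proposition \ref{reduction}).
\item[2)] The forms of this kind with prescribed symmetry are the image
of an explicit projection, and its trace is a binomial sum
(Lemma \ref{trace}).
\end{itemize}
Neither step depends on the signature or on irreducibility. The only
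result we quote is the classical list of real Clifford algebras. It
serves to find the dimension of $S$ and to decide when $S$ splits.

The proof in \cite{AC} builds models of $S$ in the signatures $(m,m)$,
$(k,0)$ and $(0,k)$, computes the invariant forms in each residue class,
and joins the results by graded tensor products. A second approach first
determines the pairings of complex spinors for each $n$ modulo $8$ and
then imposes real or quaternionic structures according to $s$ modulo
$8$; see \cite{D}, \cite{DFLV}, \cite[Ch.~5]{V} and \cite{GM}. The
extension to polyvector brackets in \cite{ACDV} relies on the
decomposition of $S\otimes S$. The argument below needs no model, no
induction, no reality conditions and no decomposition of a tensor
product. Nor does it need to know beforehand that an invariant form
exists.

Both steps have precedents. Dividing a system of anticommuting matrices
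by one of its members goes back to Hurwitz \cite{H}. For
$p\equiv3\pmod4$, Cort\'es \cite{C} encodes a skew-symmetric bracket by
a single scalar form; see also \cite[Thm.~1]{AL}. Lemma \ref{trace} is a
Frobenius--Schur count, twisted in the manner of \cite{KM}, for the
finite group which Eckmann \cite{E} used to prove the Hurwitz--Radon
theorem. Its binomial sum is familiar in physics, where it fixes the
symmetry of the charge conjugation matrix once that matrix is known to
exist; see \cite{GSO} and \cite[\S3]{VP}. Admissible forms are
constructed by averaging over the same finite group in \cite{CLS}. The
contribution of this note is to combine step 1) with a trace over the
space of \emph{all} real bilinear forms on an \emph{arbitrary} module.
Existence, multiplicity and symmetry are then settled by one formula.

\section{Extensions of the Poincar\'e algebra and scalar bilinear forms}

\subsection{Brackets as equivariant mappings}
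Our sign convention in $\Cl(V)=\Cl^0(V)+\Cl^1(V)$ is
$v^2=-\langle v,v\rangle$. Fix an orthonormal basis $e_1,\dots,e_n$ of
$V$. We realize $\so(V)$ as the span of the products $e_ke_l$, $k<l$,
acting on $V$ by commutators. It generates the algebra $\Cl^0(V)$. From
now on $W$ is any finite-dimensional real $\Cl^0(V)$-module. This
includes all sums of spinor and semi-spinor modules.

Describe a bilinear map $\pi:W\times W\to V$ by its components
$j_v(x,y)=\langle\pi(x,y),v\rangle$, $v\in V$. It is equivariant if and
only if
\begin{equation}\label{equiv}
j_v(Xx,y)+j_v(x,Xy)=-j_{[X,v]}(x,y)\qquad\text{for all }X\in\so(V).
\end{equation}
Let $\cJ(W)$ be the space of linear maps $j:V\to(W\otimes W)^*$
satisfying \eqref{equiv}. A bilinear form has {\bf symmetry}
$\sigma=+1$ if it is symmetric and $\sigma=-1$ if it is skew-symmetric.
Let $\cJ^\sigma(W)$ consist of those $j$ for which all $j_v$ have
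symmetry $\sigma$.

Since $[V,W]=0$ and $[W,W]\subset V$, the only Jacobi identity which
restricts the bracket on $W$ is \eqref{equiv}. Hence $\cJ^\sigma(W)$ is
the space of extended Poincar\'e algebra structures on
$\mathfrak p(V)+W$, and $L^\sigma(W)=\dim\cJ^\sigma(W)$.

\subsection{Reduction to one component}
Put
\[
e=e_n,\qquad f_k=e^{-1}e_k=\pm ee_k\qquad(1\le k\le n-1).
\]
The $f_k$ anticommute with each other and with $e$, and $f_k^2=\pm1$.
They generate the Lie algebra $\so(V)$, because
$[f_k,f_l]=\pm2e_ke_l$ for $k\ne l$. An operator $A$ is called
$\gamma$-symmetric if $\gamma(Ax,y)=\gamma(x,Ay)$. The form $\gamma$ may
be degenerate.

\begin{prop}\label{reduction}
The map $j\mapsto\gamma=j_e$ is an isomorphism from $\cJ(W)$ onto the
space of bilinear forms $\gamma$ on $W$ for which $f_1,\dots,f_{n-1}$
are $\gamma$-symmetric. Its inverse is given by
\begin{equation}\label{inverse}
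j_v(x,y)=\gamma(e^{-1}v\,x,y).
\end{equation}
Moreover, $j\in\cJ^\sigma(W)$ if and only if $\gamma$ has symmetry
$\sigma$.
\end{prop}

\begin{proof}
Let $j\in\cJ(W)$ and write $f=f_k$, $\delta=j_{e_k}$. From $e_k=ef$ we
get $[f,e]=-2e_k$ and $[f,e_k]=-2f^2e$. Thus \eqref{equiv} gives
\begin{align*}
\gamma(fx,y)+\gamma(x,fy)&=2\,\delta(x,y),\\
\delta(fx,y)+\delta(x,fy)&=2f^2\,\gamma(x,y).
\end{align*}
In the left side of the second equation, replacing $x$ by $fx$ has the
same effect as replacing $y$ by $fy$, since $f^2$ is a scalar. So $f$ is
$\gamma$-symmetric. The first equation now reads
$\delta(x,y)=\gamma(fx,y)$, and this proves \eqref{inverse}.

Conversely, let all $f_k$ be $\gamma$-symmetric and define $j$ by
\eqref{inverse}. Then $j_e=\gamma$, and for $f=f_k$ we have
\begin{align*}
j_v(fx,y)+j_v(x,fy)&=\gamma\bigl((e^{-1}vf+fe^{-1}v)x,y\bigr)\\
&=-\gamma\bigl(e^{-1}[f,v]x,y\bigr)=-j_{[f,v]}(x,y).
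\end{align*}
So \eqref{equiv} holds for generators of $\so(V)$, and hence for all of
$\so(V)$. Finally, $e^{-1}v$ is a linear combination of $1$ and the
$f_k$, and is therefore $\gamma$-symmetric. So if $\gamma$ has symmetry
$\sigma$, then so has every $j_v$.
\end{proof}

\subsection{The size of the spinor module}\label{size}
We use the classification of real Clifford algebras
\cite[Ch.~I, \S4]{LM}. It says that $\Cl(V)$ is a direct sum of
$c\in\{1,2\}$ copies of a full matrix algebra $\D(l)$, where $c$ and the
division algebra $\D$ depend only on $s$ modulo $8$, as follows. The
last row lists the number $a(s)=(\dim_\R\D)/c$.
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
s&0&1&2&3&4&5&6&7\\ \hline\hline
c\,\D&\R&\C&\HH&2\HH&\HH&\C&\R&2\R\\ \hline
a(s)&1&2&4&2&4&2&1&1/2\\ \hline
\end{array}
\]
Note that $a(-2-s)=a(s)$. Since $2^n=c\,l^2\dim\D$ and $S=\D^l$, we have
\begin{equation}\label{dimS}
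(\dim S)^2=2^n\,a(s).
\end{equation}

The $f_k$ exhibit $\Cl^0(V)$ as the Clifford algebra of a space of
dimension $n-1$ and signature $s-1$ or $-s-1$, according to the sign of
$\langle e,e\rangle$. In both cases its irreducible modules have squared
dimension $2^{n-1}a(s-1)$. Comparison with \eqref{dimS} shows that $S$ is
irreducible under $\Cl^0(V)$ for $s\equiv3,5,6,7$, and has twice the
dimension of an irreducible submodule $S^+$ for $s\equiv0,1,2,4\pmod8$.

In the latter case put $S^-=eS^+$. Then $S^++S^-$ is a
$\Cl(V)$-submodule, so $S=S^+\oplus S^-$. The involution $E$ of $S$ with
eigenvalue $\pm1$ on $S^\pm$ anticommutes with $V$.

We shall also need the volume element $\omega=e_1\cdots e_n$. It
commutes with $V$ for odd $n$ and anticommutes with $V$ for even $n$,
and
\begin{equation}\label{omega}
\omega^2=(-1)^{n(n-1)/2+p}=(-1)^{s(s+1)/2}.
\end{equation}

\section{The trace formula and the fundamental invariants}

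\subsection{Commuting involutions and their traces}
Let $W$ be a real vector space of dimension $d$, and let $A$ be an
endomorphism with $A^2=\pm1$. Define operators on the space of all
bilinear forms on $W$ by
\[
(F\gamma)(x,y)=\gamma(y,x),\qquad (T_A\gamma)(x,y)=\gamma(Ax,A^{-1}y).
\]
Since $A^{-1}=\pm A$, these are commuting involutions. The equation
$T_A\gamma=\tau\gamma$ means $\gamma(Ax,y)=\tau\gamma(x,Ay)$. If also
$B^2=\pm1$ and $AB=-BA$, then
\begin{equation}\label{product}
T_AT_B=T_BT_A=-T_{AB}.
\end{equation}

For $d\times d$ matrices, the map $G\mapsto A^{\mathsf T}GB$ has trace
$\tr A\,\tr B$, and the map $G\mapsto(A^{\mathsf T}GB)^{\mathsf T}$ has
trace $\tr(AB)$. Consequently
\begin{equation}\label{traces}
\tr T_A=\Delta(A):=\tr A\,\tr A^{-1},\qquad \tr(FT_A)=d .
\end{equation}
Clearly $\Delta(\pm1)=d^2$. We have $\Delta(A)=0$ if $A$ anticommutes
with an invertible operator. The same holds if $A^2=-1$, because a real
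matrix with eigenvalues $\pm i$ has trace zero.

\begin{lemma}\label{trace}
Let $A_1,\dots,A_m$, $m\ge0$, be pairwise anticommuting endomorphisms of
$W$ with $A_k^2=\pm1$. Let $\sigma,\tau_1,\dots,\tau_m$ be signs and put
$t=1+\tau_1+\dots+\tau_m$. The bilinear forms $\gamma$ of symmetry
$\sigma$ with $\gamma(A_kx,y)=\tau_k\gamma(x,A_ky)$ for all $k$ form a
space of dimension
\[
\frac{d^2-\Delta(A_1\cdots A_m)\cos(\pi t/2)}{2^{m+1}}
+\sigma\,\frac{d\,\sin(\pi t/4)}{2^{(m+1)/2}} .
\]
\end{lemma}

\begin{proof}
The space in question is the image of the projection
\begin{equation}\label{projection}
P=\frac{1+\sigma F}{2}\prod_{k=1}^m\frac{1+\tau_kT_{A_k}}{2},
\end{equation}
so its dimension is $\tr P$. For $I\subset\{1,\dots,m\}$ let $A_I$ and
$\tau_I$ be the products of the $A_k$ and of the $\tau_k$ over $k\in I$.
Put $\epsilon_r=(-1)^{r(r-1)/2}$. By \eqref{product},
$\prod_{k\in I}T_{A_k}=\epsilon_{|I|}T_{A_I}$. Hence \eqref{traces} gives
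\[
2^{m+1}\tr P=\sum_I\epsilon_{|I|}\tau_I\,\Delta(A_I)
+\sigma d\sum_I\epsilon_{|I|}\tau_I .
\]

Consider the first sum. If $|I|$ is even, $A_I$ anticommutes with $A_k$
for $k\in I$. If $|I|$ is odd, it anticommutes with $A_k$ for
$k\notin I$. So only the empty set contributes, with $d^2$, and for odd
$m$ also the full set. The coefficient of the full set is then
$(-1)^{(m-1)/2}\tau_1\cdots\tau_m=-\cos(\pi t/2)$. For even $m$ the
number $t$ is odd and this cosine vanishes.

For the second sum, use $\epsilon_r=\operatorname{Im}\bigl((1+i)i^r\bigr)$
and $1\pm i=\sqrt2\exp(\pm i\pi/4)$:
\[
\sum_I\epsilon_{|I|}\tau_I
=\operatorname{Im}\Bigl((1+i)\prod_{k=1}^m(1+i\tau_k)\Bigr)
=2^{(m+1)/2}\sin\frac{\pi t}{4}.\qedhere
\]
\end{proof}

\subsection{Admissible forms}
Let $\cB$ be the space of $\so(V)$-invariant bilinear forms on $S$. We
recall the three invariants introduced in \cite{AC}.

\begin{dof}
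A form $\beta$ on $S$ is {\bf admissible}, of {\bf type} $\tau$,
{\bf symmetry} $\sigma$ and {\bf isotropy} $\iota$, if
\[
\beta(vx,y)=\tau\beta(x,vy)\ \ (v\in V),\qquad F\beta=\sigma\beta,\qquad
T_E\beta=\iota\beta .
\]
The last condition is imposed only if $S=S^+\oplus S^-$. It says that
$S^+$ and $S^-$ are orthogonal ($\iota=+1$) or both isotropic
($\iota=-1$).
\end{dof}

\begin{thm}\label{admissible}
The formula $j_v(x,y)=\beta(vx,y)$ defines an isomorphism
$\cB\to\cJ(S)$. The space $\cB$ has a basis of admissible forms. If
$\beta$ has invariants $(\tau,\sigma,\iota)$, then the forms $j_v$ have
symmetry $\tau\sigma$ and isotropy $-\iota$.
\end{thm}

\begin{proof}
A form $\beta$ is invariant if and only if all $f_k$ are
$\beta$-skew-symmetric. Since $e$ anticommutes with $f_k$, this holds if
and only if all $f_k$ are symmetric for $\gamma=\beta(e\,\cdot,\cdot)$.
For this $\gamma$, formula \eqref{inverse} becomes
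$j_v(x,y)=\beta(vx,y)$. So the first claim is Proposition
\ref{reduction}.

By \eqref{product}, the invariance condition $T_{f_k}\beta=-\beta$ is
equivalent to $T_{e_k}\beta=T_e\beta$. The involutions
$T_{e_1},\dots,T_{e_n}$, $F$ and (if defined) $T_E$ commute. Hence $\cB$
is the direct sum of those joint eigenspaces on which
$T_{e_1},\dots,T_{e_n}$ have a common eigenvalue $\tau$. These
eigenspaces consist of admissible forms.

The last claim follows from
$\beta(vy,x)=\tau\beta(y,vx)=\tau\sigma\beta(vx,y)$ and $vE=-Ev$.
\end{proof}

\section{The classification}

\subsection{Arbitrary $N$}

\begin{thm}\label{general}
For every $\Cl^0(V)$-module $W$ of dimension $d$,
\[
L^\sigma(W)=\frac{d^2-\Delta\cos(\pi n/2)}{2^n}
+\sigma\,\frac{d\,\sin(\pi n/4)}{2^{n/2}} ,
\]
where $\Delta=(\tr_W\omega)^2$ if $4\mid s$, and $\Delta=0$ otherwise.
\end{thm}

\begin{proof}
By Proposition \ref{reduction} we may apply Lemma \ref{trace} with
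$m=n-1$, $A_k=f_k$ and all $\tau_k=1$, so that $t=n$. For odd $n$ the
cosine vanishes. For even $n$ we have $f_1\cdots f_{n-1}=\pm\omega$. By
\eqref{omega}, $\omega^2=1$ if $4\mid s$, and $\omega^2=-1$ otherwise.
Hence $\Delta(\omega)=\Delta$.
\end{proof}

\begin{rem}
The proof also produces the brackets. Apply the projection
\eqref{projection}, with $A_k=f_k$ and $\tau_k=1$, to any bilinear form
on $W$, and insert the result into \eqref{inverse}. This gives an
extended Poincar\'e algebra, and all of them arise in this way.
\end{rem}

\subsection{The spinor module}
The next statement is the main theorem of \cite{AC}, with the values in
closed form.

\begin{thm}\label{main}
Let $a=a(s)$ be as in Section \ref{size}. Then
\begin{equation}\label{L}
L^\sigma=a+\sigma\sqrt a\,\sin\frac{\pi n}{4}.
\end{equation}
If $S=S^+\oplus S^-$, that is, if $s\equiv0,1,2,4\pmod8$, then
\begin{equation}\label{Liota}
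L^{\sigma+}=\frac a2(1-\kappa)+\sigma\sqrt a\,\sin\frac{\pi n}{4},
\qquad L^{\sigma-}=\frac a2(1+\kappa),
\end{equation}
where $\kappa=\cos(\pi n/2)$ if $4\mid s$, and $\kappa=0$ otherwise.

In particular, these numbers depend only on $n$ and $s$ modulo $8$ and
take the values in Table \ref{values}. Extended periodically to all
pairs $(n,s)$ of integers of equal parity, they satisfy
\[
L^+(-n,s)=L^-(n,s),\qquad L^{+\iota}(-n,s)=L^{-\iota}(n,s).
\]
The functions $L^\pm$ are invariant under the reflections in the four
lines $n=2$, $n=-2$, $s=3$ and $s=-1$.
\end{thm}

\begin{table}[ht]
\caption{The numbers $(L^{++},L^{+-},L^{-+},L^{--})$ if $S$ splits, and
$(L^+,L^-)$ if it does not. Both $n$ and $s$ are taken modulo
$8$.}\label{values}
\centering
\begin{tabular}{|c||c|c|c|}\hline
$s$&$n=0,4$&$n=2$&$n=6$\\ \hline\hline
0&0,1,0,1&2,0,0,0&0,0,2,0\\ \hline
2&2,2,2,2&4,2,0,2&0,2,4,2\\ \hline
4&0,4,0,4&6,0,2,0&2,0,6,0\\ \hline
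6&1,1&2,0&0,2\\ \hline
\end{tabular}
\quad
\begin{tabular}{|c||c|c|}\hline
$s$&$n=1,3$&$n=5,7$\\ \hline\hline
1&2,1,0,1&0,1,2,1\\ \hline
3&3,1&1,3\\ \hline
5&3,1&1,3\\ \hline
7&1,0&0,1\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Let $d=\dim S=2^{n/2}\sqrt a$, see \eqref{dimS}. For even $n$ the
element $\omega$ anticommutes with $e$, so its trace on $S$ is zero.
Theorem \ref{general} with $W=S$ now gives \eqref{L}.

Let $S=S^+\oplus S^-$. Condition \eqref{equiv} holds separately on each
of the four blocks $S^\pm\times S^\pm$, $S^\pm\times S^\mp$. Therefore
\[
L^{\sigma+}=L^\sigma(S^+)+L^\sigma(S^-),\qquad
L^{\sigma-}=L^\sigma-L^{\sigma+}.
\]
If $4\mid s$, then $\omega$ is a central involution of $\Cl^0(V)$. It
acts as a sign on each of the irreducible modules $S^\pm$, and so
$\Delta=(d/2)^2$ for both. Otherwise $\Delta=0$. In either case Theorem
\ref{general} gives
\[
L^\sigma(S^+)=L^\sigma(S^-)
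=\frac a4(1-\kappa)+\sigma\frac{\sqrt a}{2}\sin\frac{\pi n}{4},
\]
which proves \eqref{Liota}.

The periodicity and the table are read off from \eqref{L} and
\eqref{Liota}. Under $n\mapsto-n$ the sine changes sign and $\kappa$ does
not, which is the mirror symmetry. Finally, $\sin(\pi n/4)$ is unchanged
by $n\mapsto\pm4-n$, and $a(s)=a(6-s)=a(-2-s)$.
\end{proof}

Lemma \ref{trace} also counts the members of an admissible basis with
given invariants.

\begin{prop}
Put $(r,t)=(2,\,1+\tau n)$ if $S$ does not split, and
$(r,t)=(4,\,1+\tau n+\iota)$ if it does. Let $\chi=1$ for
$s\equiv0,3\pmod4$, and $\chi=0$ otherwise. The admissible forms with
invariants $(\tau,\sigma)$, respectively $(\tau,\sigma,\iota)$, form a
space of dimension
\[
\frac ar\Bigl(1-\chi\cos\frac{\pi t}{2}\Bigr)
+\sigma\sqrt{\frac ar}\,\sin\frac{\pi t}{4}.
\]
This number is unchanged when $(8,0)$, $(0,8)$ or $(4,4)$ is added to
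$(p,q)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{trace} to $e_1,\dots,e_n$, together with $E$ if $S$
splits, and use \eqref{dimS}. If the number of these operators is even,
the cosine vanishes. If it is odd, their product $\Omega$ commutes with
$V$ and $\Omega^2=\omega^2$. By \eqref{omega}, either $\chi=0$ and
$\Omega^2=-1$, or $\chi=1$ and $\Omega^2=1$. In the second case
$\Omega=\pm1$, since $S$ is irreducible under $\Cl(V)$. Thus
$\Delta(\Omega)=\chi(\dim S)^2$. The resulting formula depends only on
$n$ and $s$ modulo $8$.
\end{proof}

\begin{rem}
In \cite{AC} the admissible forms are described by endomorphisms. To
pass to that description, note that $\dim\cB=L^++L^-=2a>0$, so there is
an admissible form $h\ne0$. Its radical is a $\Cl(V)$-submodule, hence
zero. So $A\mapsto h(A\,\cdot,\cdot)$ identifies the commutant of
$\so(V)$ on $S$ with $\cB$. An admissible form corresponds to an $A$
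which commutes or anticommutes with $V$, is $h$-symmetric or
$h$-skew-symmetric, and commutes or anticommutes with $E$. The three
signs are the products of the invariants of that form with those of $h$.
\end{rem}

\subsection{Complex spaces}
Define $L_c^\sigma(n)$ and, for even $n$, $L_c^{\sigma\iota}(n)$ in the
same way for $\C^n$, its complex spinor module and complex bilinear
brackets.

\begin{thm}
The numbers $L_c^\sigma(n)$ and $L_c^{\sigma\iota}(n)$ are given by row
$s=0$ of Table \ref{values} for even $n$, and by row $s=7$ for odd $n$.
They have period $8$ in $n$, and $n\mapsto-n$ reverses $\sigma$.
\end{thm}

\begin{proof}
The space $\C^n$ is the complexification of $V=\R^{m,m}$ or of
$V=\R^{m,m+1}$. For these spaces $\Cl(V)$ and $\Cl^0(V)$ are sums of
real matrix algebras, by Section \ref{size}. So the complex spinor and
semi-spinor modules are the complexifications of the real ones. The
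spaces to be counted are defined by linear equations, and their
dimensions do not change under extension of scalars. Now apply Theorem
\ref{main} with $s=0$ or $s=-1$.
\end{proof}

\end{document}
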